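\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dia}[1]{\langle #1\rangle}

\begin{document}

\title{Termination in program algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{intro}

Let $X$ be a non-empty set of states, and let $C(X)$ be the set of partial functions from $X$ to its power set. We call these \emph{commands}. They model nondeterministic programs under total correctness: $\dom(f)$ consists of the states from which $f$ is certain to terminate, and $f(n)$ is the set of possible results from $n$. Outside its domain, $f$ \emph{aborts}. An equation $f(n)=\varnothing$ is a \emph{miracle}. \emph{Choice} and \emph{composition} are given by
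\begin{align*}
(f+h)(n)&=f(n)\cup h(n)&&\text{if }n\in\dom(f)\cap\dom(h),\\
(fh)(n)&=\textstyle\bigcup\{h(m)\mid m\in f(n)\}&&\text{if }n\in\dom(f)\text{ and }f(n)\subseteq\dom(h),
\end{align*}
and are otherwise undefined. Their identity elements are $0\colon n\mapsto\varnothing$ and $1\colon n\mapsto\{n\}$. The empty function is written $\top$.

An \emph{$f$-step} leads from $n\in\dom(f)$ to a member of $f(n)$. The \emph{weak iteration} $f^*$ sends $n$ to the set of states reachable by zero or more $f$-steps, provided that this set lies in $\dom(f)$. The \emph{strong iteration} $f^\omega$ is the restriction of $f^*$ to the states from which no infinite sequence of $f$-steps begins. The \emph{guard} $g$ of a subset of $X$ agrees with $1$ on that subset and with $0$ elsewhere, and $g'$ is the guard of the complement. Finally, $D(f)$ is the guard of $\dom(f)$, and $A(f)=D(f)'$.

Many other operations can be expressed using these. For example:
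\begin{itemize}
\item \emph{if $g$ then $f$ else $h$} is $gf+g'h$, and \emph{while $g$ do $f$} is $(gf)^\omega g'$;
\item the weakest precondition for $f$ to establish $g$ is $D(fg'\top)$;
\item domain restriction is $f\circ h=f0+h$, and minus is $f-h=f+D(h)\top$;
\item override is $f\sqcup h=D(f)f+A(f)h$, and update is $f\circ(h\sqcup f)$.
\end{itemize}
The last four are operations studied by Jackson and Stokes \cite{JS}. Binary relations sit inside $C(X)$ in two ways. The commands with $f0=0$ are the relations under their usual, or angelic, operations. The miracle-free commands, those with $f\top=\top$, are the relations under demonic join and demonic composition. This second case is the setting of Dijkstra's guarded commands.

Commands correspond exactly to the predicate transformers that preserve non-empty intersections. Von Wright \cite{vW} introduced \emph{demonic refinement algebras} to reason about these, and Solin and von Wright \cite{SvW} added operators for enabledness and termination, which are interdefinable with $D$ and $A$. (These authors write $\sqcap,\top,\bot$ for our $+,0,\top$.) On the relational side, demonic operations and loops are treated in \cite{DMT,DC}, and Desharnais, M\"oller and Struth \cite{DMS11} axiomatised termination by means of \emph{divergence Kleene algebras}. As far as we know, it has remained open whether the system of Solin and von Wright, or that of divergence Kleene algebras, proves all the identities of its intended models. No recursive system can prove all the quasi-identities, since already for relations these form a $\Pi^1_1$-complete set \cite{HK}.

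For partial correctness the corresponding questions are settled. Kozen and Smith \cite{KS} proved completeness of Kleene algebra with tests, also under hypotheses $r=0$, and Sedl\'ar \cite{Sed} proved completeness when antidomain is added. For total correctness less is known. Jackson and Mikul\'as \cite{JM} axiomatised the identities of demonic composition, domain and range, without choice or loops. Sakalauskait\.e and Valiev \cite{SV} proved completeness for Streett's dynamic logic with repeat \cite{Str}, which concerns assertions about termination but not equations between programs.

In this article we answer both questions positively. We show that demonic refinement algebra with $D$ and $A$ is complete for the identities of commands, and remains complete under any finite set of hypotheses of the forms $r=0$ and $r=\top$ (Theorem \ref{main}). This covers miracle-free programs, and rules whose premises are total correctness triples. We deduce that divergence Kleene algebra is complete for binary relations (Theorem \ref{rel}). So there is a finite axiomatisation of the identities that relate the angelic and demonic operations, the demonic while loop included.

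If there are no hypotheses and $D,A$ do not occur, a counterexample needs only one computation path, and the problem is close to the known theory of $\omega$-regular expressions \cite{Wag,BE,LS}. The substance of the article lies in the other cases. A hypothesis $r=\top$ requires a computation to \emph{exist} at every state, so a counterexample must branch, and it must do so without creating a forbidden infinite computation.

Our method has a loose parallel in \cite{JS}. There, domain restriction makes each algebra a 1-stack, and one takes a filter that is maximal with respect to separating a given pair of elements. Whatever lies outside the filter is shown to be irrelevant to the separation, and it follows that the filter is prime. Schein's determinative pairs turn the filter into a model, and further operations come for free when they are abstractly definable. A demonic refinement algebra is also a 1-stack, and our argument can be described in similar terms, using filters of computation paths. The filters arise differently. The primeness conditions of \cite{JS} concern a single choice, and Zorn's Lemma supplies the filter. Ours concern infinite sequences of choices, and we obtain the filter by solving a parity game. The use of games in completeness proofs is familiar from the modal $\mu$-calculus \cite{Wal}.

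Section \ref{sec:axioms} lists the axioms. In Section \ref{sec:runs} we evaluate regular sets of finite and infinite words in an abstract algebra, and attach such a set to each term. The maximal filter is constructed in Section \ref{sec:filters} and is made into a model in Section \ref{sec:rep}. Section \ref{sec:rel} deals with binary relations and ends with a table of results, and Section \ref{sec:open} records some open questions.

Throughout, a set of finite and infinite words is \emph{regular} if its finite part is regular and its infinite part is $\omega$-regular. We use the standard closure properties of such sets freely; see \cite{PP}.

\section{The axioms}\label{sec:axioms}

\subsection{Refinement algebras and 1-stacks}

A \emph{demonic refinement algebra}, or DRA, is an algebra $(K,+,\cdot,{}^*,{}^\omega,0,1)$ satisfying the following laws, where $x\leq y$ means $x+y=y$, and $\top=1^\omega$:
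\begin{enumerate}
\item[(R1)] $(K,+,0)$ is a semilattice with identity, $(K,\cdot,1)$ is a monoid, both distributive laws hold, and $0x=0$;
\item[(R2)] $x^*=1+xx^*$, \ $xy+z\leq y\Rightarrow x^*z\leq y$, \ and \ $yx+z\leq y\Rightarrow zx^*\leq y$;
\item[(R3)] $x^\omega=1+xx^\omega=x^*+x^\omega0$;
\item[(R4)] $y\leq xy+z\Rightarrow y\leq x^\omega z$.
\end{enumerate}
Each $C(X)$ is a DRA \cite{vW}. There, $f\leq h$ says that $\dom(h)\subseteq\dom(f)$ and $f(n)\subseteq h(n)$ for all $n\in\dom(h)$. A \emph{Kleene algebra} is an algebra satisfying (R1), (R2) and $x0=0$.

We shall need only two consequences of (R4). A \emph{weak DRA} is defined by (R1)--(R3) together with:
\begin{itemize}
\item $x\leq\top0$;
\item $y0\leq xy0+z0\Rightarrow y0\leq x^\omega z0$.
\end{itemize}
The first follows from (R4) because $x\leq 1x+0$. In a weak DRA, $\top$ is the greatest element and $\top x=\top$ for all $x$.

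\begin{pro}
Every weak DRA is a 1-stack under composition and $x\circ y=x0+y$. That is, $\circ$ is a right normal band operation, $x\circ(yz)=(x\circ y)z$, and $x(y\circ z)=xy\circ xz$.
\end{pro}
\begin{proof}
We have $x\circ x=x$ since $x0\leq x$. Each of $x\circ(y\circ z)$, $(x\circ y)\circ z$ and $(y\circ x)\circ z$ equals $x0+y0+z$. The other two laws follow from distributivity and $0z=0$.
\end{proof}

The principal filter of $t$ in this 1-stack is $t^{\uparrow}=\{y\mid y\circ t=t\}=\{y\mid y0\leq t\}$. In the language of \cite{JS}, $s\not\leq t$ holds exactly when $t^{\uparrow}$ is $(t,s+t)$-separating.

\subsection{Adding guards, domain and antidomain}

A \emph{guard} of a weak DRA is an element $g$ for which there is $g'$ with $g+g'=1$ and $gg'=g'g=0$. Guards satisfy $g0=0$, and they form a Boolean algebra under $+$, $\cdot$ and $'$. A (weak) DRA \emph{with domain} has unary operations $D,A$ satisfying:
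\begin{itemize}
\item $D(x)+A(x)=1$ and $D(x)A(x)=A(x)D(x)=0$;
\item $A(x)\top=x0$.
\end{itemize}
These laws hold in $C(X)$. The enabledness operator of \cite{SvW} assigns to $x$ a guard $\varepsilon(x)$ with $\varepsilon(x)\top=x\top$, so it yields $A(x)=\varepsilon(x0)$. In the other direction, $\varepsilon(x)=A(x\top)$, and the termination operator is $1+A(x)\top$. The next observation is the form of abstract definability that we use.

\begin{lem}\label{define}
In a weak DRA, a guard $g$ satisfies $g\top=x0$ if and only if $g'x0=0$ and $gx+g'\top=\top$. At most one guard does so.
\end{lem}
\begin{proof}
If $g\top=x0$, then $g'x0=g'g\top=0$, and $gx+g'\top\geq gx0+g'\top=\top$. Conversely, multiplying the second equation by $g$ on the left and $0$ on the right gives $gx0=g\top$, so $x0=gx0+g'x0=g\top$. If $g\top=h\top$ then $h'g\leq h'g\top=0$, so $g\leq h$, and symmetrically $h\leq g$.
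\end{proof}

\emph{Terms} are built by the operations above from \emph{program letters}, \emph{guard letters}, and the complements of guard letters. An interpretation must send guard letters to guards. A \emph{hypothesis} is an equation of the form $r=0$ or $r=\top$, where $r$ is a term.

\section{Regular sets and runs}\label{sec:runs}

In this section $K$ is a fixed weak DRA.

\subsection{Adjoining a zero}

Let $\hat K=K\cup\{\bot\}$, where $\bot+x=x+\bot=x$, $\bot x=x\bot=\bot$ and $\bot^*=1$. A case check shows that $\hat K$ is a Kleene algebra with zero $\bot$. Put $x^\infty=x^\omega0$ for $x\in K$, and $\bot^\infty=\bot$. Let $K_0=\{x0\mid x\in K\}\cup\{\bot\}$. This set is closed under sums and under left multiplication by $\hat K$, and $yk=y$ whenever $y\in K_0$ and $k\in K$. For $x\in\hat K$ and $y,z\in K_0$ we have
\begin{equation}\label{coind}
x^\infty=xx^\infty,\qquad y\leq xy+z\ \Rightarrow\ y\leq x^\infty+x^*z.
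\end{equation}
Indeed, the implication is trivial if $x$ or $y$ is $\bot$. Otherwise it follows from the implication defining weak DRAs and (R3), with $0$ in place of $z$ if $z=\bot$. These are Cohen's laws for omega algebras \cite{Coh}, restricted to $K_0$.

\begin{lem}\label{laws}
The operation $^\infty$ is monotone, and for $x,y\in\hat K$ and $k\geq1$:
\begin{enumerate}
\item $(xy)^\infty=x(yx)^\infty$;
\item $x^\infty=(x^k)^\infty=(xx^*)^\infty$;
\item $(x+y)^\infty\leq(x^*y)^\infty+(x^*y)^*x^\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
Monotonicity is immediate from \eqref{coind}. Since $x(yx)^\infty=xy\cdot x(yx)^\infty$, we have $x(yx)^\infty\leq(xy)^\infty$. By symmetry, $(xy)^\infty=xy(xy)^\infty\leq x(yx)^\infty$, proving (1).

For (2), $x^\infty=x^kx^\infty$ gives $x^\infty\leq(x^k)^\infty\leq(xx^*)^\infty$. If $w=(xx^*)^\infty$, then $x^*w=x^*xx^*w\leq w$, so $w=xx^*w\leq xw$ and $w\leq x^\infty$.

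For (3), let $w=(x+y)^\infty=xw+yw$. Then $w\leq x^\infty+x^*yw$, and we apply \eqref{coind} again.
\end{proof}

\begin{lem}\label{system}
Let $I$ be finite, and let $m_{ij}\in\hat K$ satisfy $m_{ij}m_{jk}\leq m_{ik}$ for all $i,j,k\in I$. Suppose that $y_i,z_i\in K_0$ satisfy $y_i\leq z_i+\sum_jm_{ij}y_j$ for all $i$. Then
\[
y_i\leq z_i+\sum_jm_{ij}(z_j+m_{jj}^\infty)\quad\text{for all }i.
\]
\end{lem}
\begin{proof}
Call the right side $c_i$, and note that $m_{ij}c_j\leq c_i$ and $m_{ii}^\infty\leq c_i$. The inequalities $y_i\leq c_i+\sum_{j\in J}m_{ij}y_j$ ($i\in I$) hold for $J=I$. Suppose they hold for $J$, and let $k\in J$. By \eqref{coind},
\[
y_k\leq m_{kk}^\infty+m_{kk}^*\Bigl(c_k+\sum_{j\in J\setminus\{k\}}m_{kj}y_j\Bigr)\leq c_k+\sum_{j\in J\setminus\{k\}}m_{kj}y_j.
\]
Substituting this for $y_k$ shows that they hold for $J\setminus\{k\}$. So they hold for $J=\varnothing$.
\end{proof}

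The next lemma takes the place of Ramsey's Theorem. The induction is of a kind familiar from the algebraic theory of infinite words \cite{PP}.

\begin{lem}\label{ramsey}
Let $S$ be a finite semigroup, and let $e_m\in\hat K$ ($m\in S$) satisfy $e_me_n\leq e_{mn}$. For $G\subseteq S$ write $e_G=\sum_{m\in G}e_m$. If $G$ generates the subsemigroup $T$, then $e_G^\infty\leq\sum_{m,n\in T}e_me_n^\infty$.
\end{lem}
\begin{proof}
Call the right side $c$, so that $e_T^*c\leq c$. We use induction on $|T|$ and then on $|G|$, the case $G=\varnothing$ being trivial. Take $k\in G$, and put $x=e_{G\setminus\{k\}}$ and $y=e_k$. By induction $x^\infty\leq c$, so Lemma \ref{laws} gives $e_G^\infty\leq(x^*y)^\infty+c$. The same lemma gives
\[
(x^*y)^\infty=((x^*y)^2)^\infty\leq e_{Tk}^\infty\quad\text{and}\quad(x^*y)^\infty=x^*((yx^*)^2)^\infty\leq x^*e_{kT}^\infty.
\]
So the induction applies if either of the subsemigroups $Tk$, $kT$ is proper. If this happens for no $k\in G$, then $T$ is cancellative, and hence is a group. In that case use Lemma \ref{system} with $I=T$, $m_{ij}=e_{i^{-1}j}$, $y_i=e_G^\infty$ and $z_i=\bot$.
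\end{proof}

\subsection{The value of a regular set}

Let $\Gamma$ be a finite alphabet, each of whose letters has been given a value in $K$. By Kozen's theorem \cite{Koz}, regular expressions that denote the same language are equal in every Kleene algebra. So each regular $U\subseteq\Gamma^*$ has a value $[U]\in\hat K$, and $[\,\cdot\,]$ preserves union, concatenation and star. A regular subset of $\Gamma^\omega$ is a finite union of sets $U_iW_i^\omega$, with $U_i\subseteq\Gamma^*$ and $W_i\subseteq\Gamma^+$ regular and non-empty. We give it the value $\sum_i[U_i][W_i]^\infty$.

The following is a version of the completeness theorems of Wagner \cite{Wag} and Bloom and \'Esik \cite{BE}; see also \cite{LS}. We prove it because our axioms differ from theirs.

\begin{pro}
If $UW^\omega\subseteq\bigcup_iU_iW_i^\omega$, then $[U][W]^\infty\leq\sum_i[U_i][W_i]^\infty$. Hence values are well defined.
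\end{pro}
\begin{proof}
Let $\psi$ be a morphism from $\Gamma^*$ to a finite monoid recognising every $U_iW_i^*$ and $W_i^+$. Let $\phi$ be another, recognising $U$, $W$, every $\psi$-class, and every product of two $\psi$-classes. Put $E_m=\phi^{-1}(m)$ and $e_m=[E_m]$. By Lemma \ref{ramsey}, $[U][W]^\infty$ is below a sum of elements $e_me_n^\infty$, where $m=\phi(u)$ and $n=\phi(w)$ for some $u\in UW^+$ and $w\in W^+$.

The word $uw^\omega$ lies in some $U_iW_i^\omega$. In a factorisation showing this, two cuts fall at the same place in different copies of $w$. So $w=w_1w_2$, with $uw^kw_1\in U_iW_i^*$ and $(w_2w_1)^l\in W_i^+$ for some $k\geq0$ and $l\geq1$. Let $Y,Z$ be the $\psi$-classes of $w_1,w_2$. Then $E_n\subseteq YZ$, $E_m(YZ)^kY\subseteq U_iW_i^*$ and $(ZY)^l\subseteq W_i^+$. By Lemma \ref{laws},
\[
e_me_n^\infty\leq e_m[YZ]^k[Y]([ZY]^l)^\infty\leq[U_i][W_i]^*[W_i^+]^\infty=[U_i][W_i]^\infty.\qedhere
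\]
\end{proof}

For a regular set $L$ with finite part $L_f$ and infinite part $L_\omega$, put $[L]=[L_f]+[L_\omega]$. Then $[\,\cdot\,]$ preserves finite unions, $[UL]=[U][L]$ for regular $U\subseteq\Gamma^*$, and $[L]\in K$ unless $L$ is empty.

\begin{lem}\label{prefix}
Let $L$ and $U\subseteq\Gamma^*$ be regular.
\begin{enumerate}
\item If each word of $L$ has a prefix in $U$, then $[L]\leq[U]\top$.
\item If each word of $U$ is a prefix of a word of $L$, then $[U]0\leq[L]$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), $L\subseteq U(\Gamma^*\cup\Gamma^\omega)$. For (2), split $U$ into finitely many regular sets $V$, on each of which the residual $M=\{w\mid uw\in L\}$ is constant. Then $M$ is regular and non-empty, so $[V]0\leq[V][M]\leq[L]$.
\end{proof}

\subsection{The runs of a term}

Until the end of Section \ref{sec:filters}, terms do not involve $D$ or $A$. Fix finite sets of guard letters and program letters. The latter includes a spare letter $d$, which is always interpreted as $\top$. An \emph{atom} is a product that contains each guard letter or its complement exactly once. Distinct atoms have product $0$, and the sum of all atoms is $1$. For atoms $\alpha,\beta$ and program letters $a$, let $\Gamma$ consist of:
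\begin{itemize}
\item the \emph{steps} $(\alpha,a,\beta)$, with value $\alpha a\beta$;
\item the \emph{crashes} $(\alpha,a)$, with value $\alpha a0$;
\item the \emph{exits} $(\alpha)$, with value $\alpha$.
\end{itemize}
Each has \emph{source} $\alpha$, and the step has \emph{target} $\beta$. The source of a non-empty word is that of its first letter. We shall often use the fact that
\begin{equation}\label{crash}
(\alpha a\beta)0=\alpha a0.
\end{equation}
Such facts about first or last letters extend to regular sets, by splitting the set according to that letter.

A \emph{path} is a finite or infinite word of steps, possibly empty, in which each target is the next source. A \emph{run} is an infinite path, or a finite path followed by a crash or an exit whose source is the last target, if there is one. Runs ending in an exit are \emph{halting}, and all others are \emph{aborting}. A set of runs is \emph{closed} if it contains $u(\alpha,a)$ whenever $u(\alpha,a,\beta)$ is a prefix of one of its members. Runs are a variant of the guarded strings of \cite{KS}.

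\begin{pro}\label{runs}
To each term $t$ one can attach a closed regular set $R(t)$ of runs such that, under every interpretation in a weak DRA,
\[
t=0+[R(t)]\quad\text{and}\quad t0=0+[R_0(t)],
\]
where $R_0(t)$ is the set of aborting runs in $R(t)$. Moreover, $R_0(d)$ consists of the crashes $(\alpha,d)$.
\end{pro}
\begin{proof}
We first show by induction that $t=g+[L]$, where $g$ is a sum of atoms (possibly $0$) and $L$ is a regular set of non-empty words in steps and crashes. Neither $g$ nor $L$ will depend on the interpretation. Constants, guards and sums present no difficulty. For a program letter $a$, take $g=0$ and let $L$ consist of all steps $(\alpha,a,\beta)$.

For products,
\[
(g+[L])(h+[M])=gh+g[M]+[L_f]h+[L_\omega]+[L_fM].
\]
Up to a summand $0$, the element $g[M]$ is the value of the set of words in $M$ whose source occurs in $g$. Also $[L_f]h$ is the value of the set obtained from $L_f$ by changing a last letter $(\alpha,a,\beta)$ to $(\alpha,a)$ whenever $\beta$ does not occur in $h$.

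Now let $t=g+[L]$. Since $g\leq1$, we have $t^*=[L]^*=1+[L_f^*L]$. As $t^\omega=t^*+t^\infty$ and $g\top=gd$, the induction will be complete once we know that
\[
t^\infty=[L_f]^\infty+[L_f]^*(g\top+[L_\omega]).
\]
The inequality $\leq$ follows from \eqref{coind}, because $t^\infty=tt^\infty\leq[L_f]t^\infty+g\top+[L_\omega]$. For the converse, $g\top\leq t\cdot g\top$ gives $g\top\leq t^\infty$. Further, $[L_\omega]=[L_\omega]t^\infty\leq t^\infty$, $[L_f]^\infty\leq t^\infty$ and $[L_f]^*t^\infty\leq t^\infty$.

Given $t=g+[L]$, let $E$ be the set of runs $u(\alpha,a)$ such that $u(\alpha,a)$ or some $u(\alpha,a,\beta)$ is a prefix of a word of $L$. Let $R(t)$ consist of $E$, the exits $(\alpha)$ with $\alpha$ occurring in $g$, the infinite paths in $L$, and the finite paths in $L$ each followed by the matching exit. This set is closed and regular. By \eqref{crash} and Lemma \ref{prefix}, $[E]\leq[L]$.

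It remains to bound the words of $L$ that are not paths. Such a word has a prefix in $E$, or else a prefix $u(\alpha,a,\beta)c$ in which $u(\alpha,a)\in E$ and the source of $c$ is not $\beta$. In the second case, $(\alpha,a,\beta)c$ has the same value as $(\alpha,a)$. By Lemma \ref{prefix}, these words together have value at most $[E]\top=[E]$. Hence $t=0+[R(t)]$.

The formula for $t0$ follows from \eqref{crash} and closure, and the last assertion holds by construction.
\end{proof}

Consider an interpretation in $C(X)$. Each state satisfies exactly one atom. The step $(\alpha,a,\beta)$ \emph{leads} from a state $n$ satisfying $\alpha$ to each member of $a(n)$ satisfying $\beta$. The exit $(\alpha)$ \emph{occurs} at each $n$ satisfying $\alpha$, and the crash $(\alpha,a)$ occurs there if also $n\notin\dom(a)$. A path or run is \emph{realised} from $n$ if its letters can be traced in order from $n$ in this way.

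\begin{lem}\label{meaning}
In $C(X)$, a term $t$ is defined at $n$ if and only if no run of $R_0(t)$ is realised from $n$. In that case, $t(n)$ consists of the last states of the realisations from $n$ of the halting runs in $R(t)$.
\end{lem}
\begin{proof}
Let $U\subseteq\Gamma^*$ be regular and non-empty. Induction on a regular expression shows that $[U]$ is defined at $n$ exactly when every $[\{u\}]$ with $u\in U$ is, and that it is then their union. Hence, if $UW^\omega$ is a non-empty set of paths, $[U][W]^\infty$ is undefined at $n$ exactly when some $[\{u\}]$ with $u\in UW^*$ is undefined at $n$, or some word of $UW^\omega$ is realised from $n$. Otherwise its value is $\varnothing$.

For a finite path or run $u$, the command $[\{u\}]$ is undefined at $n$ exactly when a run $v(\alpha,a)$ is realised from $n$, where $v(\alpha,a)$ or some $v(\alpha,a,\beta)$ is a prefix of $u$. As $R(t)$ is closed, the result follows from Proposition \ref{runs}.
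\end{proof}

\section{Filters and games}\label{sec:filters}

Fix terms $s,t$ and a finite set $H$ of hypotheses that includes $d=\top$. Fix also an interpretation in a weak DRA $K$ under which $H$ holds and $s\not\leq t$. We call $r$ a \emph{prohibition} if $r=0$ is in $H$, and a \emph{demand} if $r=\top$ is in $H$.

\subsection{Bad runs}

Let $N$ be the union of the sets $R_0(rd)$ over all prohibitions $r$. Since $r\top0=0$, we have $[N]\leq0$. Let $B$ consist of $R(t)$ together with all runs that have a suffix in $N$. We call these runs \emph{bad}, since our model must avoid them.

A path or run is \emph{watched} if $u(\alpha,a)\in B$ for each of its prefixes $u(\alpha,a,\beta)$. Informally, none of its steps may be allowed to abort. Let $U$ be the set of finite watched paths, and let $B^\circ$ be the set of watched runs in $B$. All these sets are regular.

\begin{lem}\label{bad}
We have $[U]0\leq t$ and $[B^\circ]\leq t$.
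\end{lem}
\begin{proof}
Let $P$ consist of the paths $v(\alpha,a,\beta)$ with $v(\alpha,a)\in N$, and let $Q$ consist of those with $v(\alpha,a)\in R(t)$. By \eqref{crash}, $[P]0\leq0$ and $[Q]0\leq t$. By (R2), $[P]^*0\leq0$.

A non-empty path in $U$ either lies in $Q$, or is a shorter path in $U$ followed by a member of $P$. So $U\subseteq P^*\cup QP^*$, and $[U]0\leq0+[Q]0\leq t$. Finally, $B^\circ\subseteq R(t)\cup UN$ and $[U][N]\leq[U]0$.
\end{proof}

\subsection{The maximal filter}

A \emph{site} is a pair $(u,\alpha)$, where $u\in U$ is empty or has last target $\alpha$. The \emph{initial sites} of a path or run are the sites $(v,\beta)$ for which $v$ is a prefix and $\beta$ is the source of the next letter. The initial sites of a site $(u,\alpha)$ are itself and those of $u$.

Two players, Builder and Opponent, play the following game. A round at the site $(u,\alpha)$ has three moves.
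\begin{enumerate}
\item Opponent names a demand $r$.
\item Builder answers with a run $z\in R_0(r)$ with source $\alpha$, and loses if there is none.
\item Opponent either \emph{stops}, and wins if and only if $uz\in B^\circ$, or \emph{cuts}, by choosing a non-empty prefix $v$ of $z$ with $uv\in U$. After a cut, the next round is at $(uv,\beta)$, where $\beta$ is the last target of $v$.
\end{enumerate}
An infinite play produces an infinite path extending $u$. Opponent wins if and only if this path lies in $B^\circ$.

By McNaughton's theorem (see \cite{PP}), there is a deterministic finite automaton accepting $B^\circ$, with final states for finite words and a parity condition for infinite ones. Taking a product, we may assume that the state reached on a word determines whether that word is in $U$. The \emph{position} of a site $(u,\alpha)$ is $(q,\alpha)$, where $q$ is the state reached on $u$. For a position $i=(q_i,\alpha_i)$, let $U_i$ be the regular set of all $u$ such that $(u,\alpha_i)$ is a site with position $i$.

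The \emph{priority} of a cut $v$ is the greatest priority that the automaton meets while reading $v$. An answer $z$ matters only through whether $uz\in B^\circ$, and through the set of pairs (priority, next position) that its cuts offer. Identifying answers that agree in these respects gives a finite parity game on positions. Such games are positionally determined \cite{EJ91}: each position is won by one of the players, and each player has one memoryless strategy that wins from all the positions won by that player.

Let $F$ be the set of sites all of whose initial sites are won by Builder. It plays the part of the maximal filter of \cite{JS}. It is closed under passing to initial sites, so its complement behaves as a right ideal, and the automaton supplies the right congruence. It is prime, in the sense that Builder can meet all demands and win without leaving it, and it is the largest set with these two properties.

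The infinite plays cannot be ignored. For example, let $a\top$ be a demand and let $t=a^\omega0$. Builder can always survive another round by answering with an $a$-step, but doing so forever produces a bad run.

The main step is to show that what lies outside $F$ is absorbed into the filter $t^{\uparrow}$, and so has no bearing on the separation of $s$ from $t$.

\begin{lem}\label{dead}
If Opponent wins from the position $i$, then $[U_i]\alpha_i\top\leq t$.
\end{lem}
\begin{proof}
Let $I$ be the set of positions won by Opponent, and let $\sigma$ be a memoryless winning strategy on $I$. For $i,j\in I$, write $i\xrightarrow{c}j$ if some round at $i$ that follows $\sigma$ ends in a cut of priority $c$ leading to $j$.

Let $M_{ij}$ be the set of all non-empty finite paths with source $\alpha_i$ and last target $\alpha_j$ that take the automaton from $q_i$ to $q_j$, and whose greatest priority $c$ satisfies $i\xrightarrow{c}j$. Let $M^+_{ij}$ be the union of all products $M_{ik_1}M_{k_1k_2}\cdots M_{k_lj}$ with $l\geq0$. Let $Z_i$ be the set of aborting runs $z$ with source $\alpha_i$ and $U_iz\subseteq B^\circ$. These sets are regular, and
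\begin{equation}\label{incl}
U_iM^+_{ij}\subseteq U_j,\qquad U_jZ_j\subseteq B^\circ,\qquad U_j(M^+_{jj})^\omega\subseteq B^\circ.
\end{equation}
The last inclusion holds because $\sigma$ is memoryless. Any infinite sequence of arrows $j\xrightarrow{c_1}k_1\xrightarrow{c_2}\cdots$ therefore comes from a play following $\sigma$, so the priorities $c_1,c_2,\dots$ satisfy the acceptance condition.

Let $r$ be the demand that $\sigma$ names at $i$. Each run of $R_0(r)$ with source $\alpha_i$ lies in $Z_i$ if $\sigma$ stops, and has a prefix in some $M_{ij}$ if $\sigma$ cuts. In $K$ we have $\top=r0=0+[R_0(r)]$. Multiplying on the left by $\alpha_i$ and using Lemma \ref{prefix} gives
\[
\alpha_i\top\leq0+[Z_i]+\sum_{j\in I}[M_{ij}]\top\leq0+[Z_i]+\sum_{j\in I}[M^+_{ij}]\alpha_j\top,
\]
since the paths in $M_{ij}$ have last target $\alpha_j$. Apply Lemma \ref{system} with $y_i=\alpha_i\top$, $z_i=0+[Z_i]$ and $m_{ij}=[M^+_{ij}]$, and multiply on the left by $[U_i]$. By \eqref{incl} and Lemma \ref{bad},
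\[
[U_i]\alpha_i\top\leq\sum_{j\in I}[U_j]\bigl(0+[Z_j]+[M^+_{jj}]^\infty\bigr)\leq[U]0+[B^\circ]\leq t.\qedhere
\]
\end{proof}

It follows that $F$ is separating, in the following sense.

\begin{cor}\label{separate}
There is a run $z_0\in R(s)\setminus B^\circ$ all of whose initial sites lie in $F$.
\end{cor}
\begin{proof}
Otherwise, each run of $R(s)$ lies in $B^\circ$ or has an initial site whose position $i$ is won by Opponent. In the latter case it is a word of $U_i$ followed by a word with source $\alpha_i$. So $s=0+[R(s)]\leq0+[B^\circ]+\sum_i[U_i]\alpha_i\top\leq t$, a contradiction.
\end{proof}

The runs supplied by this corollary and by Builder need not be watched, but this is easily remedied.

\begin{lem}\label{trim}
Let $(u,\alpha)$ be a site and let $L$ be a closed set of runs. Suppose that $z\in L$ has source $\alpha$ and $uz\notin B^\circ$. Then there is $z^\flat\in L$ with source $\alpha$ such that $uz^\flat$ is watched, $uz^\flat\notin B$, and every path that is a prefix of $z^\flat$ is a prefix of $z$.
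\end{lem}
\begin{proof}
If $uz$ is watched, take $z^\flat=z$. Otherwise let $v(\gamma,a,\beta)$ be the shortest prefix of $z$ with $uv(\gamma,a)\notin B$, and take $z^\flat=v(\gamma,a)$.
\end{proof}

\section{The representations}\label{sec:rep}

We keep the notation of Section \ref{sec:filters}, and construct a rooted tree $X$. Its nodes carry sites in $F$, and its edges carry steps. Suppose that a node $n$ carries $(u,\alpha)$, and that $z$ is a run with source $\alpha$ for which $uz$ is watched. To \emph{attach} $z$ at $n$ is to add a chain of new nodes below $n$, with one edge for each step of $z$. The node reached by the prefix $v$, with last target $\beta$, carries $(uv,\beta)$.

The root carries the empty path and the source of the run $z_0$ from Corollary \ref{separate}. Attach $z_0^\flat\in R(s)$ there. Now fix a memoryless winning strategy for Builder. At every node, including those added in the process, and for every demand $r$, attach $z^\flat\in R_0(r)$, where $z$ is Builder's answer. Lemma \ref{trim} applies because Opponent could have stopped. The new sites lie in $F$ because Opponent could have cut at any of them.

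Interpret the guard letters so that a node carrying $(u,\alpha)$ satisfies $\alpha$. Let a program letter $a$ be defined at this node if and only if $u(\alpha,a)\in B$. Its value is then the set of children reached by edges whose step involves $a$.

\begin{pro}\label{model}
Under this interpretation in $C(X)$, the hypotheses $H$ hold and $s\not\leq t$.
\end{pro}
\begin{proof}
Every node carries a watched path, so $a$ is defined at any node from which an edge involving $a$ leaves. Hence the paths realised from a node are exactly those that can be read downwards from it in the tree. Every attached run $z^\flat$ is realised from its point of attachment: if it ends in a crash, that crash occurs because $uz^\flat\notin B$.

In particular, the demand $d$ shows that $d$ is nowhere defined. So $d=\top$, and Lemma \ref{meaning} is available. It shows that every demand is nowhere defined, and hence equals $\top$.

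We claim that no aborting run in $B$ is realised from the root. For runs ending in a crash, this holds by the definition of the interpretation. So consider an infinite branch of the tree, and divide it into maximal segments that each lie along one attached chain. If there are finitely many segments, then the last is the whole of an attached infinite run, and the branch reads $uz^\flat\notin B$. If there are infinitely many, then those after the first are the cuts of a play that starts in $F$ and follows Builder's strategy. The branch then reads a watched path outside $B^\circ$, which is therefore outside $B$. This proves the claim.

A run of $N$ realised from some node would give an aborting run in $B$ realised from the root. So for each prohibition $r$, the command $r\top$ is defined everywhere. This says that $r$ is defined everywhere with empty value, that is, $r=0$.

Since $R(t)\subseteq B$, the claim also shows that $t$ is defined at the root. If $s$ is undefined there, then $s\not\leq t$. Otherwise $z_0^\flat$ is halting, and the node $n$ at which it ends is a result of $s$ from the root. As $X$ is a tree, $z_0^\flat$ is the only halting run realised from the root that ends at $n$. It is not in $R(t)$, so $n$ is not a result of $t$. Again $s\not\leq t$.
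\end{proof}

We now allow $D$ and $A$ in terms.

\begin{thm}\label{main}
Let $s,t$ be terms and let $H$ be a finite set of hypotheses. The following are equivalent.
\begin{enumerate}
\item The implication $H\Rightarrow s=t$ holds in every $C(X)$.
\item It holds in every DRA with domain.
\item It holds in every weak DRA with domain.
\end{enumerate}
If $D$ and $A$ do not occur in $H,s,t$, then the words ``with domain'' may be omitted.
\end{thm}
\begin{proof}
Soundness gives $(3)\Rightarrow(2)\Rightarrow(1)$. Suppose that (3) fails under some interpretation in $K$, say with $s\not\leq t$.

Remove $D$ and $A$ from $H,s,t$, working from the innermost occurrences outwards. For a subterm $A(r)$ or $D(r)$, take a new guard letter $g$ and interpret it as $A(r)$. Replace the subterm by $g$ or $g'$ respectively, and add the hypotheses
\[
g'r0=0,\qquad gr+g'\top=\top.
\]
These hold in $K$ by Lemma \ref{define}. Finally add a new letter $d$, interpreted as $\top$, and the hypothesis $d=\top$.

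Proposition \ref{model} gives an interpretation in some $C(X)$ under which the new hypotheses hold and the new inequality fails. By Lemma \ref{define}, each new guard letter $g$ denotes the corresponding $A(r)$ in $C(X)$. So the original terms have the same values as their replacements, and (1) fails. If $D$ and $A$ do not occur, no use was made of these operations on $K$.
\end{proof}

\begin{cor}\label{cases}
Each of the following is completely axiomatised as indicated.
\begin{enumerate}
\item The identities of commands, in the full signature and so including restriction, minus, override and update: the laws of DRAs with domain.
\item The identities that hold whenever all program letters are miracle-free: the same laws, with $a\top=\top$ for each program letter $a$.
\item The valid rules whose premises and conclusion are total correctness triples: the same laws as in \textup{(1)}.
\end{enumerate}
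In \textup{(2)} and \textup{(3)}, the laws of DRAs suffice if $D$ and $A$ do not occur.
\end{cor}
\begin{proof}
For (1), take $H$ empty. For (2), the equations $a\top=\top$ are hypotheses. For (3), the equation $gxh'=0$ holds in $C(X)$ exactly when $x$, started in $g$, is certain to terminate and to do so in $h$.
\end{proof}

Part (2) includes every equivalence, under weakest precondition semantics, between Dijkstra programs with uninterpreted actions. Part (3) is an algebraic counterpart for total correctness of the completeness theorem of Kozen and Tiuryn \cite{KT} for propositional Hoare logic.

\section{Binary relations}\label{sec:rel}

For a binary relation $x$, let $\ad(x)$ be the identity relation on the states with no $x$-successor. Let $\nabla x$ be the identity relation on the states from which an infinite $x$-path begins. The demonic operations are then terms:
\begin{itemize}
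\item demonic composition is $\ad(x\ad(y))xy$;
\item demonic join is $\ad(\ad(x)+\ad(y))(x+y)$;
\item the demonic loop \emph{while $g$ do $x$} is $\ad\bigl(\nabla(gx)+(gx)^*g\ad(x)\bigr)(gx)^*\ad(g)$.
\end{itemize}

Abstractly, call the elements $\ad(x)$ \emph{tests}, write $p'$ for $\ad(p)$, and put $\dia xp=\ad(\ad(xp))$. A \emph{divergence Kleene algebra} is a Kleene algebra with unary operations $\ad$ and $\nabla$ satisfying:
\begin{itemize}
\item $\ad(x)x=0$, \ $\ad(xy)\leq\ad(x\ad(\ad(y)))$, \ and \ $\ad(\ad(x))+\ad(x)=1$;
\item $\nabla x$ is a test, and $\nabla x\leq\dia x\nabla x$;
\item $p\leq\dia xp\Rightarrow p\leq\nabla x$, for tests $p$.
\end{itemize}
These are the laws of \cite{DMS11} without the codomain operation. We use the following standard facts \cite{DMS06,DS}. The tests form a Boolean algebra, and $\dia xp$ preserves finite sums in each argument. For tests $p,q$ we have $\dia{xy}p=\dia x\dia yp$ and $\dia qp=qp$. Also $\dia xp\leq q$ if and only if $q'xp=0$, and $p+\dia xq\leq q$ implies $\dia{x^*}p\leq q$. The last two laws in the list above give $\dia x\nabla x=\nabla x$.

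The construction in the next proof is the usual one of commands over a modal semiring \cite{MS,HMS,DCD}. We check that it needs no further axioms if only a weak DRA is wanted.

\begin{pro}\label{embed}
For every divergence Kleene algebra $J$ there are a weak DRA with domain $K$ and an injective map $\iota\colon J\to K$ preserving $+,\cdot,{}^*,0,1$, such that $\iota(\ad(x))=D(\iota(x)\top)$ and $\iota(\nabla x)=A(\iota(x)^\omega)$.
\end{pro}
\begin{proof}
On pairs $(x,p)$, with $x\in J$ and $p$ a test, define
\[
(x,p)+(y,q)=(x+y,p+q),\qquad(x,p)(y,q)=(xy,p+\dia xq).
\]
Then (R1) holds, with $0=(0,0)$ and $1=(1,0)$. Identify $(x,p)$ with $(y,p)$ when $p'x=p'y$. This is a congruence: if $r=p+\dia xq$, then $r=p+\dia{p'x}q$ and $r'xy=r'(p'x)(q'y)$. In the quotient $K$, we have $(x,p)\leq(y,q)$ if and only if $p\leq q$ and $q'x\leq y$. Using the representative with $px=0$, put
\[
(x,p)^*=(x^*,\dia{x^*}p),\quad(x,p)^\omega=(x^*,\dia{x^*}p+\nabla x),\quad A(x,p)=(p,0),
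\]
and $D(x,p)=(p',0)$. Then $\top=(1,1)$ and $(x,p)0=(0,p)$. The equations in (R2) and (R3), the law $x\leq\top0$, and the laws for $D,A$ follow by direct calculation. Three implications remain.

Suppose $(x,p)(y,q)+(z,r)\leq(y,q)$. Then $p+r+\dia xq\leq q$, so $\dia{x^*}(p+r)\leq q$. Also $q'x=q'xq'$ and $q'xy+q'z\leq y$, so $q'x^*z\leq(q'x)^*q'z\leq y$. Thus $(x,p)^*(z,r)\leq(y,q)$.

Suppose $(y,q)(x,p)+(z,r)\leq(y,q)$. Then $q'yx+q'z\leq q'y$, so $q'zx^*\leq q'y$. Also $r+\dia yp\leq q$, so $q'\dia{zx^*}p\leq q'\dia yp=0$. Thus $(z,r)(x,p)^*\leq(y,q)$.

Suppose $(0,q)\leq(x,p)(0,q)+(0,r)$, that is, $q\leq p+r+\dia xq$. Let $h=\dia{x^*}(p+r)$. Since $p+r+\dia xh\leq h$, we get $qh'\leq\dia x(qh')$. So $q\leq h+\nabla x$, which says that $(0,q)\leq(x,p)^\omega(0,r)$.

Finally, $\iota(x)=(x,0)$ has the stated properties.
\end{proof}

\begin{thm}\label{rel}
Let $s,t$ be terms in the signature $(+,\cdot,{}^*,0,1,\ad,\nabla)$, and let $H$ be a finite set of equations $r=0$ in this signature. Then $H\Rightarrow s=t$ holds for all binary relations if and only if it holds in all divergence Kleene algebras.
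\end{thm}
\begin{proof}
The laws are sound for relations. Suppose that the implication fails in $J$. Translate all terms, replacing $\ad(x)$ by $D(x\top)$ and $\nabla x$ by $A(x^\omega)$, and add the hypothesis $a0=0$ for each letter $a$. By Proposition \ref{embed}, the resulting implication fails in a weak DRA with domain. By Theorem \ref{main} it fails in some $C(X)$.

There, the letters denote everywhere-defined commands, which are binary relations on $X$. On such commands $+,\cdot,{}^*,0,1$ have their relational meanings, $D(x\top)$ is $\ad(x)$, and $A(x^\omega)$ is $\nabla x$. So the original implication fails for relations.
\end{proof}

Identities between tests correspond to the valid formulas of dynamic logic with repeat, so that case of Theorem \ref{rel} is essentially the result of \cite{SV}. The case without $\nabla$ and $H$ is due to Sedl\'ar \cite{Sed}. Neither is used in the proof. Known results on dynamic logic now determine the complexity of derivability.

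\begin{cor}
Deciding the equivalent conditions of Theorem \ref{main}, or those of Theorem \ref{rel}, is \textup{EXPTIME}-complete.
\end{cor}
\begin{proof}
Validity in propositional dynamic logic is EXPTIME-hard \cite{FL}, and reduces to validity of identities between tests. The proof of Theorem \ref{rel} reduces the second problem to the first. For the upper bound, remove $D$ and $A$ as in Theorem \ref{main}, and translate into dynamic logic with the repeat operator $\Delta$, which is decidable in exponential time \cite{EJ99}.

Each term $x$ is given a program $\rho_x$ that agrees with $x$ on its domain, and a formula $\mu_x$ defining the complement of that domain. For a program letter $a$, let $\mu_a$ be a new variable and let $\rho_a=(\neg\mu_a)?;a$. Guards and constants become tests, with $\mu$ false. In general, $\rho$ reads both iterations as star, and
\begin{align*}
\mu_{x+y}&=\mu_x\vee\mu_y,&\mu_{xy}&=\mu_x\vee\dia{\rho_x}\mu_y,\\
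\mu_{x^*}&=\dia{\rho_x^*}\mu_x,&\mu_{x^\omega}&=\mu_{x^*}\vee\Delta\rho_x.
\end{align*}
The hypotheses $r=\top$ and $r=0$ say that $\mu_r$, respectively $\neg\mu_r\wedge\neg\dia{\rho_r}\mathrm{true}$, holds at all reachable states. Failure of $s\leq t$ is expressed by $\neg\mu_t\wedge(\mu_s\vee(\dia{\rho_s}\pi\wedge\neg\dia{\rho_t}\pi))$, with $\pi$ a new variable. All these formulas have polynomial size.
\end{proof}

The table below collects the finite axiomatisations of identities discussed in this article. Entries marked $\dagger$ are, to our knowledge, new.

\begin{center}\small
\begin{tabular}{|l|l|l|}
\hline
models&operations&axioms\\
\hline
relations&$+,\cdot,{}^*$, tests&Kleene algebras with tests \cite{KS}\\
relations&$+,\cdot,{}^*,\ad$&Kleene algebras with antidomain \cite{Sed}\\
relations&demonic $\cdot$, domain, range&see \cite{JM}\\
relations&$+,\cdot,{}^*,\ad,\nabla$&divergence Kleene algebras $\dagger$\\
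commands&$+,\cdot,{}^*,{}^\omega,D,A$&DRAs with domain $\dagger$\\
miracle-free letters&$+,\cdot,{}^*,{}^\omega$, guards&DRAs and $a\top=\top$ $\dagger$\\
\hline
\end{tabular}
\end{center}

\section{Open questions}\label{sec:open}

Corollary \ref{cases} and Theorem \ref{rel} prove every valid identity between demonic programs, but the proofs pass through miracles or angelic operations. We do not know whether these identities have a finite quasiequational basis using the demonic operations alone, as in the demonic algebras of \cite{DC}. Our method does not apply directly, because the values of regular sets of runs need not be miracle-free.

The modal Kleene algebras of \cite{DMS11} also have a codomain operation. It would be of interest to extend Theorem \ref{rel} to that signature. Runs would then move both ways in the tree, and the game of Section \ref{sec:filters} would have to take account of this.

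\end{document}
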